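\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem,booktabs}
\usepackage{tikz-cd}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\HP}{\mathbb{H}\mathrm P}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rK}{\widetilde K}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
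\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Phantom maps and the sharpness of Hardie's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hardie proved that a CW complex whose skeleta have
Lusternik--Schnirelmann category at most $n$ has category at most $2n$.
We show that this inequality is sharp for every $n$. Whenever
$1\le n\le m\le 2n$, there is a simply connected complex of finite type
which has category $m$ and whose large skeleta have category $n$.
For sectional category the corresponding bound is $2n+1$, and we show
that it is attained by principal $S^3$-bundles. Both results come from
one construction: a quaternionic projective space is cut along a sphere
bundle and reglued through a phantom map applied in every fibre.
The same spaces give open manifolds whose category is twice the number
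detected by their compact subsets, and complexes whose topological
complexity exceeds that of all their skeleta by any prescribed amount
or more.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{From finite pieces back to the whole space}

How much of the category of an infinite complex can be read from its
finite pieces? The Lusternik--Schnirelmann category $\cat(X)$ is the
least $n$ such that $n+1$ open sets, each contractible in $X$, cover $X$.
Equivalently, the $n$th Ganea fibration of $X$ has a section. Suppose
that every skeleton of $X$ has category at most $n$. The fibration then
has a section over each skeleton, but these sections need not be
compatible.

The resulting obstruction is a phantom: it disappears on every finite
subcomplex. Its effect is nevertheless bounded. A telescope of skeleta
splits into its even and its odd stages, and each of the two parts is
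covered by $n+1$ suitable sets. This gives $\cat(X)\le2n+1$. Hardie's
estimate for double mapping cylinders saves one set \cite{Hardie}:
\begin{equation}\label{eq:hardie}
 \cat(X^{(j)})\le n\ \text{ for all }j
 \qquad\Longrightarrow\qquad \cat(X)\le 2n .
\end{equation}

\subsection{Hardie's inequality and the question}

Roitberg showed that the phantom obstruction does occur. He attached a
cone along a phantom map to obtain a complex of category two whose
skeleta have category one \cite{Roitberg}. Thus \eqref{eq:hardie} is
sharp for $n=1$. At that value, however, $2n$ and $n+1$ coincide.
The question is which of the two describes the general case.

The evident generalizations of Roitberg's example do not decide it.
Attaching one cone raises category by at most one. Nor can the gaps of
several examples be added by multiplying their cohomology classes,
because the product of two phantom classes is zero
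(Remark~\ref{rem:phantom-products}). A large gap requires a single
phantom class which lies deep in the product filtration and which also
survives multiplication by many ordinary classes. We construct spaces
carrying such a class.

\subsection{The two main results}

All invariants are normalized, so that a point has category zero.
A complex has \emph{finite type} if it has finitely many cells in each
dimension. It is \emph{reduced} if its $1$-skeleton is a point; a
reduced complex is simply connected.

\begin{theorem}[Category]\label{thm:category}
Let $1\le n\le m\le2n$. There is a reduced CW complex $X$ of finite type
such that
\[
 \cat(X)=m,\qquad \cat(X^{(j)})\le n\ \text{ for all }j,\qquad
 \cat(X^{(j)})=n\ \text{ for }j\ge4n .
\]
In particular, Hardie's inequality is sharp for every $n\ge1$.
\end{theorem}

The theorem leaves no further relation between the two numbers.

\begin{corollary}\label{cor:pairs}
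Let $n\ge1$. There is a reduced CW complex $X$ of finite type with
$\sup_j\cat(X^{(j)})=n$ and $\cat(X)=m$ if and only if $n\le m\le2n$.
\end{corollary}

Our second theorem concerns the sectional category $\secat$ of a
fibration, which counts local sections. Here the argument with even and
odd stages cannot be improved at all.

\begin{theorem}[Sectional category]\label{thm:secat}
Let $n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a fibration $p$ over a countable CW complex has sectional
category at most $n$ over every finite subcomplex, then
$\secat(p)\le2n+1$.
\item There is a principal $S^3$-bundle $p$ over a countable, simply
connected, finite-dimensional CW complex which has sectional category
at most $n$ over every finite subcomplex and satisfies $\secat(p)=2n+1$.
\end{enumerate}
\end{theorem}

Part (i) is elementary and is included to fix the bound; the new
statement is (ii). Section~\ref{sec:consequences} draws consequences
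for Postnikov sections, for open manifolds and for topological
complexity. In the last case we obtain unbounded gaps, but we do not
determine the optimal bound.

\subsection{One phantom map, two filtrations}\label{subsec:mechanism}

Write $m=n+k$. The space $\HP^m$ is obtained from $T=\HP^n$ by attaching
a disc bundle over $B=\HP^{k-1}$. The fibres of this bundle are large
compared with its base, so its boundary is a fibrewise $c$-fold
suspension for a suitable $c$. A based map $\varphi\colon Z\to S^c$ can
therefore be inserted into the attaching map, simultaneously in all
fibres. We call the new space $X(\varphi)$.

This space contains one cone for each of the $k$ cells of $B$. In
general those cones have to be attached after the $n$ positive-dimensional
cells of $T$. When $\varphi$ is nullhomotopic, they can be attached
alongside those cells. For $k\le n$ this gives three implications:
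\begin{equation}\label{eq:scheme}
\begin{array}{lcl@{\qquad}l}
 \varphi\text{ arbitrary}&\Longrightarrow&\cat X(\varphi)\le n+k
   &\text{Proposition~\ref{prop:filtrations}(i)}\\[4pt]
 \varphi\text{ nullhomotopic}&\Longrightarrow&\cat X(\varphi)\le n
   &\text{Proposition~\ref{prop:filtrations}(ii)}\\[4pt]
 \varphi^*\text{ injective in $K$-theory}&\Longrightarrow&
   \cat X(\varphi)\ge n+k&\text{Proposition~\ref{prop:detection}.}
\end{array}
\end{equation}
A suitable phantom map satisfies the hypothesis of the second line on
each finite subcomplex of $Z$, and that of the third line on $Z$ itself.
The restriction $k\le n$ is exactly Hardie's inequality.

\subsection{Earlier work}

Essential phantom maps on complexes of finite type were constructed by
Gray \cite{Gray}; their relation with rationalization was developed by
Zabrodsky \cite{Zabrodsky}, and \cite{McGibbon} surveys the subject.
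The phantom $K$-theory classes of Eilenberg--MacLane spaces used here
come from the computation of Anderson and Hodgkin \cite{AH}.

The idea of placing a phantom map in an attaching map is Roitberg's
\cite{Roitberg}, and our case $n=1$ is a quaternionic version of his
example. The new step is to use it fibrewise over a base of positive
category. We know of no earlier published example in which the category
of a complex exceeds the supremum over its skeleta by more than one.
F\'elix, Halperin and Thomas compare the category of a skeleton with
that of the ambient complex \cite{FHT}; Lemma~\ref{lem:skeleton} is a
standard statement of this kind. General references are \cite{CLOT} for
category, \cite{Schwarz} for sectional category and \cite{Farber} for
topological complexity.

\subsection{Organization}

Section~\ref{sec:preliminaries} recalls the invariants and defines
$X(\varphi)$. Section~\ref{sec:proofs} deduces the main theorems from the
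implications \eqref{eq:scheme} and the existence of suitable phantom
maps. Section~\ref{sec:consequences} gives the applications and states
two remaining questions. The last two sections supply the inputs:
Section~\ref{sec:filtrations} builds the cone filtrations, and
Section~\ref{sec:ktheory} carries out the computations in $K$-theory.
The case of the quaternionic projective plane serves as an example
along the way.

\section{Three invariants and one family of spaces}\label{sec:preliminaries}

We first collect the standard estimates. We then define a family of
spaces in which the upper and the lower estimates can be controlled
separately.

\subsection{Conventions}

We work with compactly generated spaces of the homotopy type of CW
complexes. The symbol $K^*$ denotes representable complex $K$-theory.
A map is \emph{$a$-connected} if it is bijective on homotopy groups
below degree $a$ and surjective in degree $a$. A based map defined on a
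CW complex is \emph{phantom} if its restriction to every finite
subcomplex containing the base point is based nullhomotopic.

\subsection{Category, sectional category, topological complexity}

\begin{definition}
The \emph{category} $\cat(f)$ of a map $f\colon Y\to X$ is the least $n$
such that $Y$ has a cover by $n+1$ open sets on each of which $f$ is
nullhomotopic. Thus $\cat(X)=\cat(\id_X)$. The \emph{sectional category}
$\secat(p)$ of a fibration is the least $n$ such that its base has a
cover by $n+1$ open sets over each of which $p$ has a section. The
\emph{topological complexity} $\TC(X)$ is the sectional category of the
endpoint fibration $X^{[0,1]}\to X\times X$.
\end{definition}

We use the following facts \cite{CLOT,Schwarz,Farber}.

\begin{enumerate}[label=\textup{(F\arabic*)},itemsep=2pt]
\item\label{F:monotone} If $f$ factors up to homotopy through a space of
category at most $n$, then $\cat(f)\le n$. Pulling back a fibration does
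not increase its sectional category. For connected $X$, one has
$\TC(X)\le2\cat(X)$.
\item\label{F:cone} Attaching finitely many cones simultaneously to a
connected space raises its category by at most one.
\item\label{F:cup} In a multiplicative cohomology theory, a nonzero
product of $m$ reduced classes on a connected space $X$ gives
$\cat(X)\ge m$. A nonzero product of $m$ classes in $\ker p^*$ gives
$\secat(p)\ge m$.
\item\label{F:ganea} For connected $X$ there is a natural fibration
$G_n(X)\to X$, whose fibre is the $(n+1)$-fold join of $\Omega X$, such
that $\cat(f)\le n$ if and only if $f$ lifts to $G_n(X)$.
\end{enumerate}

The next lemma lets us study a skeleton through its inclusion map.

\begin{lemma}[Skeleta]\label{lem:skeleton}
Let $X$ be a reduced CW complex and let $n\ge1$. If the inclusion
$X^{(j)}\hookrightarrow X$ has category at most $n$, then
$\cat(X^{(j)})\le n$.
\end{lemma}

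\begin{proof}
Put $Y=X^{(j)}$. We may assume $j\ge2$, so that
$\Omega Y\to\Omega X$ is a $(j-1)$-connected map of connected spaces.
Its join with the identity of a connected space is at least
$j$-connected. Changing one factor at a time shows that the map of
$(n+1)$-fold joins is $j$-connected. Hence so is
\[
 G_n(Y)\longrightarrow Y\times_XG_n(X).
\]
By \ref{F:ganea}, the target has a section over $Y$. Since $\dim Y\le j$,
this section lifts up to homotopy to $G_n(Y)$. The fibration
$G_n(Y)\to Y$ thus has a homotopy section, and therefore a section.
\end{proof}

\subsection{Cutting a projective space}\label{subsec:cutting}

Fix integers $n$, $k$ and $c$ with
\begin{equation}\label{eq:range}
 n\ge1,\qquad\text{and either}\quad
 1\le k\le n,\ c=4,\qquad\text{or}\quad k=n+1,\ c=3 .
\end{equation}
Put $m=n+k$, $T=\HP^n$ and $B=\HP^{k-1}$. The decomposition
$S^{4m+3}=S^{4n+3}*S^{4k-1}$ is equivariant for scalar multiplication by
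$S^3$. Passing to orbits exhibits $\HP^m$ as the double mapping cylinder
of the two projections
\begin{equation}\label{eq:cut}
 T\xleftarrow{\ \alpha\ }(S^{4n+3}\times S^{4k-1})/S^3\longrightarrow B .
\end{equation}
The middle space is the unit sphere bundle $S(\nu)$ of the real vector
bundle
\[
 \nu=(\HH^{n+1}\times S^{4k-1})/S^3\longrightarrow B .
\]

This bundle has rank $4n+4$ and its base has dimension $4k-4$. It
therefore has $4(n-k)+8$ everywhere independent sections. In both cases
of \eqref{eq:range} that number is at least $c+1$, so we may choose an
orthogonal splitting
\[
 \nu\cong\R^{c+1}\oplus\xi,\qquad
 r:=\operatorname{rank}\xi=4n+3-c\ge3 .
\]
Stereographic projection from the first unit section identifies $S(\nu)$
with the fibrewise one-point compactification of $\R^c\oplus\xi$.

For a based CW complex $Z$, let
\[
 \pi\colon D(Z)\longrightarrow B
\]
be the bundle with fibre $Z\wedge S^r$ associated with $\xi$, where
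$O(r)$ acts on $S^r=\R^r\cup\{\infty\}$ and acts trivially on $Z$.
This construction is functorial in $Z$. The base points of the fibres
form a section $B=D(*)\subset D(Z)$, and
\begin{equation}\label{eq:D}
 D(S^c)=S(\nu),\qquad D(Z)/D(*)=Z\wedge\Th(\xi).
\end{equation}
Here $\Th(\xi)$ is the Thom space. Apart from its base point, it has one
cell in each of the dimensions $r,r+4,\dots,r+4k-4$.

\subsection{Regluing along a map}

\begin{definition}\label{def:X}
For a based map $\varphi\colon Z\to S^c$, let $X(\varphi)$ be the double
mapping cylinder of
\[
 T\xleftarrow{\ \alpha\circ D(\varphi)\ }D(Z)\xrightarrow{\ \pi\ }B .
\]
\end{definition}

A map of based spaces over $S^c$ induces a map of these cylinders. By
\eqref{eq:cut} and \eqref{eq:D}, the identity of $S^c$ gives
$X(\id)=\HP^m$. For $Z$ a point we obtain the mapping cylinder $T'$ of
$\sigma=\alpha|_{D(*)}\colon B\to T$, which deformation retracts onto $T$.
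Thus $*\to Z\to S^c$ induces maps
\[
 T\simeq T'\lhook\joinrel\longrightarrow X(\varphi)
 \xrightarrow{\ f_\varphi\ }\HP^m ,
\]
whose composite on $T$ is the standard inclusion. Collapsing $T'$
collapses both ends of the cylinder and the part lying over the section.
Consequently there is an identification, natural in $(Z,\varphi)$,
\begin{equation}\label{eq:quotient}
 X(\varphi)/T'=\Sigma\bigl(Z\wedge\Th(\xi)\bigr).
\end{equation}

The spaces $T$ and $B$ are simply connected and $D(Z)$ is connected, so
$X(\varphi)$ is simply connected. If $Z$ has finite type, then
\eqref{eq:quotient} shows that $X(\varphi)$ has finitely generated
homology in each degree. It is then homotopy equivalent to a reduced
complex of finite type. If $Z$ is countable and $c$-dimensional, then
$X(\varphi)$ is homotopy equivalent to a countable complex of dimension
at most $4m$.

\begin{lemma}[Compact subsets]\label{lem:compact}
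Let $\varphi\colon Z\to S^c$ be a based map.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\varphi$ is based nullhomotopic and $0\colon Z\to S^c$ is the
constant map, then $X(\varphi)\simeq X(0)$, and $f_\varphi$ factors up to
homotopy through $T\subset\HP^m$.
\item If $\varphi$ is phantom, then every compact subset of $X(\varphi)$
lies in $X(\varphi|_{Z'})$ for a finite subcomplex $Z'$ on which
$\varphi$ is based nullhomotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\colon Z\wedge[0,1]_+\to S^c$ be a homotopy from $\varphi$ to $0$.
The two end inclusions induce homotopy equivalences
$X(\varphi)\to X(H)\leftarrow X(0)$ over $\HP^m$. The constant map factors
through a point, so $f_0$ factors through $T'$. This proves (i).

The base $B$ is compact, and a compact subset of $Z\wedge S^r$ lies in
$Z'\wedge S^r$ for a finite subcomplex $Z'$. Using finitely many local
trivializations, we see that a compact subset of $X(\varphi)$ lies in some
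$X(\varphi|_{Z'})$. This proves (ii).
\end{proof}

\subsection{The running example}

\begin{example}[The projective plane]\label{ex:plane}
Take $n=k=1$ and $c=4$. The base $B$ is a point, $r=3$, and $\alpha$ is
the Hopf map $S^7\to S^4$. Hence $X(\varphi)$ is the mapping cone of
\[
 Z\wedge S^3\xrightarrow{\ \varphi\wedge\id\ }S^4\wedge S^3
 \xrightarrow{\ \alpha\ }S^4 .
\]
It is $\HP^2$ for $\varphi=\id$, and it is homotopy equivalent to the
suspension $S^4\vee\Sigma^4Z$ when $\varphi$ is nullhomotopic.
\end{example}

\subsection{Notation introduced so far}

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$T=\HP^n$, $B=\HP^{k-1}$ & complementary subspaces of $\HP^m$, $m=n+k$\\
$\nu=\R^{c+1}\oplus\xi$ & normal bundle of $B$; $\xi$ has rank $r$\\
$\pi\colon D(Z)\to B$ & bundle with fibre $Z\wedge S^r$\\
$X(\varphi)$, $f_\varphi$ & reglued space and its map to $\HP^m$\\
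$\sigma\colon B\to T$, $T'$ & attaching map on the section, and its mapping cylinder\\
\bottomrule
\end{tabular}
\end{center}

\section{The limit and its finite stages}\label{sec:proofs}

This section uses three statements proved later: the upper bounds of
Proposition~\ref{prop:filtrations}, the injectivity statement of
Proposition~\ref{prop:detection}, and the phantom maps of
Proposition~\ref{prop:phantoms}. Their proofs do not depend on
Sections~\ref{sec:proofs} and~\ref{sec:consequences}.

Let $\gamma$ be the tautological quaternionic line bundle on $\HP^m$,
regarded as a complex bundle of rank two, and put $u=[\gamma]-2$. Then
\[
 K^0(\HP^m)=\Z[u]/(u^{m+1}),\qquad K^1(\HP^m)=0 .
\]
We call $\varphi\colon Z\to S^c$ \emph{visible} if
$\varphi^*\colon\rK^*(S^c)\to\rK^*(Z)$ is injective. For a visible map,
Proposition~\ref{prop:detection} says that $f_\varphi^*$ is injective.
In particular,
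\begin{equation}\label{eq:power}
 (f_\varphi^*u)^m\ \text{ has infinite order in }\rK^0(X(\varphi)).
\end{equation}

\subsection{Category}

\begin{proposition}\label{prop:category}
Let $1\le k\le n$ and let $\varphi\colon Z\to S^4$ be a visible phantom
map. Then $\cat X(\varphi)=n+k$, while every map from a finite complex to
$X(\varphi)$ has category at most $n$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:filtrations}(i) gives $\cat X(\varphi)\le n+k$.
The opposite inequality follows from \eqref{eq:power} and \ref{F:cup}.
By Lemma~\ref{lem:compact}(ii), a map from a finite complex factors
through some $X(\varphi|_{Z'})$ with $\varphi|_{Z'}$ nullhomotopic. This
space has category at most $n$ by
Proposition~\ref{prop:filtrations}(ii). Now apply \ref{F:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:category}]
For $m=n$, take $X=\HP^n$. Suppose $m>n$ and put $k=m-n$. By
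Proposition~\ref{prop:phantoms}(ii), there is a visible phantom map
$\varphi\colon K(\Z,3)\to S^4$, where we use a model of $K(\Z,3)$ of
finite type. Choose a reduced complex $X$ of finite type homotopy
equivalent to $X(\varphi)$.

Proposition~\ref{prop:category} gives $\cat(X)=m$. Each skeleton is
finite, so its inclusion has category at most $n$. By
Lemma~\ref{lem:skeleton}, the skeleton itself has category at most $n$.

For $j\ge4n$, the map $T\to X$ compresses into $X^{(j)}$. The standard
inclusion $\HP^n\subset\HP^m$ then factors up to homotopy through
$X^{(j)}$. The generator of $H^4(\HP^m;\Q)$ therefore pulls back to a
class on $X^{(j)}$ with nonzero $n$th power, and $\cat(X^{(j)})\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Theorem~\ref{thm:category} gives existence. Conversely, $m\le2n$ is
\eqref{eq:hardie}. We have $m\ge1$, since a reduced complex of finite
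type with $m=0$ is contractible, and its skeleta are contractible or
wedges of spheres; this last possibility is discussed below.
For $m\ge1$, Lemma~\ref{lem:skeleton} gives $\cat(X^{(j)})\le m$ for all
$j$, hence $n\le m$.

It remains to specify the convention for contractible complexes. A
contractible complex can have noncontractible skeleta, which have
category one. In Corollary~\ref{cor:pairs}, as usual for this comparison,
$X$ is understood to be noncontractible; that is, $m\ge1$.
\end{proof}

\subsection{Sectional category}

\begin{proof}[Proof of Theorem~\ref{thm:secat}]
\emph{The upper bound.} Exhaust the base by finite subcomplexes
$Y_0\subset Y_1\subset\cdots$. The telescope
$\bigcup_aY_a\times[a,a+1]$ projects to the base by a homotopy
equivalence, so we may pull the fibration back to it. The open part of
the telescope lying over the interval $(a-1,a+1)$ deformation retracts
onto $Y_a\times\{a\}$. It is therefore covered by $n+1$ open sets with
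sections. The parts with $a$ even are pairwise disjoint, so their union
$U_0$ is also covered by $n+1$ such sets. The same holds for the union
$U_1$ of the parts with $a$ odd. Since $U_0$ and $U_1$ cover the
telescope, $\secat(p)\le2n+1$.

\emph{The example.} Take $k=n+1$ and $c=3$, so that $m=2n+1$. Let
$\varphi\colon M\to S^3$ be the visible phantom map of
Proposition~\ref{prop:phantoms}(i); its domain is countable and
three-dimensional. Replace $X(\varphi)$ by a homotopy equivalent
countable finite-dimensional complex, and let $p$ be the pullback of
$S^{4m+3}\to\HP^m$ along $f_\varphi$.

By Lemma~\ref{lem:compact}, the restriction of $f_\varphi$ to a finite
subcomplex factors up to homotopy through $\HP^n$. The Hopf bundle is
trivial over the $n+1$ affine charts of $\HP^n$. Thus $p$ has sectional
category at most $n$ over every finite subcomplex, and (i) gives
$\secat(p)\le2n+1$.

The bundle $f_\varphi^*\gamma$ becomes trivial on the total space of $p$,
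so $f_\varphi^*u\in\ker p^*$. By \eqref{eq:power} and \ref{F:cup},
$\secat(p)\ge2n+1$.
\end{proof}

\begin{remark}[Why the gaps do not multiply]\label{rem:phantom-products}
Let two classes in a representable multiplicative cohomology theory on a
countable complex vanish on all finite subcomplexes. On the telescope,
each of them vanishes on $U_0$ and on $U_1$. Their product is therefore
zero. In our examples $f_\varphi^*u^{n+1}$ is such a class, so its square
vanishes. Theorem~\ref{thm:secat} uses the last power,
$f_\varphi^*u^{2n+1}$, that this argument allows to be nonzero.
\end{remark}

\section{Postnikov sections, manifolds, and motion planning}
\label{sec:consequences}

The finite stages of $X(\varphi)$ do not distinguish $\varphi$ from the
constant map. We give three consequences of this observation.

\subsection{Spaces with the same Postnikov sections}

\begin{corollary}\label{cor:postnikov}
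For every $n\ge1$ there are simply connected complexes $X$ and $X_0$ of
finite type whose $j$th Postnikov sections are homotopy equivalent for
every $j$, and which satisfy
\[
 \cat(X_0)=n,\qquad\cat(X)=2n .
\]
\end{corollary}

\begin{proof}
Take $k=n$, let $\varphi\colon Z=K(\Z,3)\to S^4$ be as in the proof of
Theorem~\ref{thm:category}, and put $X=X(\varphi)$ and $X_0=X(0)$.
Proposition~\ref{prop:filtrations}(ii) gives $\cat(X_0)\le n$. Equality
holds because $\HP^n\subset\HP^m$ factors through $X_0$, which gives a
nonzero $n$th power in rational cohomology.

For a skeleton $Z'=Z^{(i)}$, Lemma~\ref{lem:compact}(i) gives
$X(\varphi|_{Z'})\simeq X(0|_{Z'})$. By \eqref{eq:quotient}, the
inclusions of these spaces into $X$ and $X_0$ are homology isomorphisms
through degree $i$. All the spaces are simply connected. Taking $i>j$
therefore identifies the $j$th Postnikov sections.
\end{proof}

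\subsection{Open manifolds}

Infinite dimension plays no essential role. It is needed in
Theorem~\ref{thm:category} only because the complex is required to have
finite type.

\begin{corollary}\label{cor:manifold}
Let $1\le n\le m\le2n$. There is a simply connected open subset $W$ of a
Euclidean space such that $\cat(W)=m$, while every compact subset of $W$
is covered by $n+1$ open sets which are contractible in $W$.
\end{corollary}

\begin{proof}
For $m=n$, take a tubular neighbourhood of $\HP^n$. Otherwise apply
Proposition~\ref{prop:category} to the map $M\to S^4$ of
Proposition~\ref{prop:phantoms}(i). The resulting space has the homotopy
type of a countable finite-dimensional complex. Such a complex is
homotopy equivalent to a locally finite, finite-dimensional polyhedron,
and hence to an open regular neighbourhood $W$ of that polyhedron in a
Euclidean space.

A compact subset of $W$ lies in the interior of a compact polyhedron
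$L\subset W$. The inclusion of $L$ has category at most $n$. Intersect a
cover witnessing this with the interior of $L$.
\end{proof}

\subsection{Topological complexity}

\begin{corollary}\label{cor:TC}
For every $n\ge1$ there is a reduced CW complex $X$ of finite type with
\[
 \TC(X^{(j)})\le2n\ \text{ for all }j,\qquad \TC(X)\ge3n .
\]
\end{corollary}

\begin{proof}
Use the complex of Theorem~\ref{thm:category} with $m=2n$. The first
inequality follows from \ref{F:monotone}. Write $u$ also for
$f_\varphi^*u$, and put
\[
 \bar u=u\times1-1\times u\in K^0(X\times X).
\]
This class vanishes on the diagonal. Pull $\bar u^{3n}$ back to
$X\times T$. The group $K^0(X\times T)$ is a free $K^0(X)$-module on
$1,u,\dots,u^n$, and the coefficient of $u^n$ in our class is
\[
 (-1)^n\binom{3n}{n}u^{2n}.
\]
It is nonzero by \eqref{eq:power}. Thus $\bar u^{3n}\ne0$, and
\ref{F:cup} gives $\TC(X)\ge3n$.
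\end{proof}

\subsection{What remains open}

The bounds for category and for sectional category are now exact. Two
related questions are not answered by the construction.

\begin{enumerate}[label=\textup{(\arabic*)},itemsep=3pt]
\item Let $X$ have finite type and suppose $\TC(X^{(j)})\le t$ for all
$j$. Theorem~\ref{thm:secat}(i) gives $\TC(X)\le2t+1$, while
Corollary~\ref{cor:TC} reaches $3t/2$ for even $t$. What is the optimal
coefficient of $t$?
\item Can the bundle in Theorem~\ref{thm:secat}(ii) be chosen over a
complex of finite type? There the construction provides only three
suspension coordinates, whereas our phantom map with a domain of finite
type has target $S^4$.
\end{enumerate}

\subsection*{The construction behind the results}

Three statements remain to be proved. Section~\ref{sec:filtrations}
gives the two upper bounds, which concern the geometry of $X(\varphi)$.
Section~\ref{sec:ktheory} gives the lower bound and the phantom maps.
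The two sections are independent of each other.

\section{Two cone filtrations}\label{sec:filtrations}

We keep the notation of Section~\ref{subsec:cutting}. Both upper bounds
use the same cones and differ only in the order of attachment.

\begin{proposition}\label{prop:filtrations}
Let $\varphi\colon Z\to S^c$ be a based map.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cat X(\varphi)\le n+k$.
\item If $k\le n$ and $\varphi$ is based nullhomotopic, then
$\cat X(\varphi)\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. One cone for each cell of the base.}
Let $E$ be the mapping cylinder of $\pi\colon D(Z)\to B$. It is a bundle
over $B$ whose fibre is the unreduced cone $CF$ on $F=Z\wedge S^r$.
The space $X(\varphi)$ is obtained by attaching $E$ to $T$ along $D(Z)$.

Put $B_i=\HP^{i-1}$ for $1\le i\le k$, with $B_0=\varnothing$ and $B_i=B$
for $i>k$. Let $E_i$ be the part of $E$ over $B_i$. For $1\le i\le k$,
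the space $B_i$ is obtained from $B_{i-1}$ by attaching one disc
$e=D^{4i-4}$. Trivialize the pullback of $\xi$ to $e$. Then passing from
$E_{i-1}$ to $E_i$ adds the product $e\times CF$, glued along
\begin{equation}\label{eq:boundary}
 (\partial e\times CF)\cup(e\times F).
\end{equation}
The first part of \eqref{eq:boundary} maps to $E_{i-1}$. The second maps
to the part of $D(Z)$ over $B_i$, and from there to $T$.

The inclusion of \eqref{eq:boundary} into $e\times CF$ is a cofibration,
and $e\times CF$ is contractible. Attaching this product is therefore
equivalent to attaching a cone on \eqref{eq:boundary}.

\emph{2. Attach the cones after $T$.}
Filter $X(\varphi)$ by
\[
 T\subset T\cup E_1\subset\cdots\subset T\cup E_k=X(\varphi).
\]
The first term has category at most $n$, and each of the $k$ steps
attaches a cone. Assertion (i) follows from \ref{F:cone}.

\emph{3. Attach the cones alongside $T$.}
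For (ii), Lemma~\ref{lem:compact}(i) allows us to assume that $\varphi$
is constant. The attaching map $D(Z)\to T$ is then $\sigma\pi$. Replace
$\sigma\colon B\to T$ by a cellular approximation; this does not change
the homotopy type of the adjunction space. Since $B_i$ has dimension at
most $4i-4$, we now have
\begin{equation}\label{eq:cellular}
 \sigma(B_i)\subset\HP^{i-1}\qquad(1\le i\le n).
\end{equation}
Define
\[
 Y_i=\HP^i\cup E_i\qquad(0\le i\le n).
\]
The space $Y_0$ is a point. Since $k\le n$, the space $Y_n$ is the whole
adjunction space.

To pass from $Y_{i-1}$ to $Y_i$ we add the $4i$-cell of $T$ and, if
$i\le k$, the product $e\times CF$ of step 1. The cell is attached to
$\HP^{i-1}$. By \eqref{eq:cellular}, the subspace \eqref{eq:boundary}
maps into $E_{i-1}\cup\HP^{i-1}$. Both attaching maps thus take their
values in $Y_{i-1}$, and the two cones can be attached simultaneously.
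By \ref{F:cone} and induction, $\cat(Y_i)\le i$.
\end{proof}

In Example~\ref{ex:plane} there is a single cone. The first filtration
attaches it to $S^4$, at stage two. The second attaches it to the base
point, at stage one.

\section{Phantom classes with nonzero products}\label{sec:ktheory}

The second filtration exists over every finite part of a phantom map.
To show that it cannot exist globally, we prove that no class of the
projective space is lost on $X(\varphi)$.

\subsection{Retaining the powers of the generator}

\begin{proposition}\label{prop:detection}
If $\varphi^*\colon\rK^*(S^c)\to\rK^*(Z)$ is injective, then
\[
 f_\varphi^*\colon K^*(\HP^m)\longrightarrow K^*(X(\varphi))
\]
is injective.
\end{proposition}

\begin{proof}
\emph{1. Separate the contribution of $T$.}
The restriction $K^*(\HP^m)\to K^*(T')\cong K^*(\HP^n)$ is surjective.
It factors through $K^*(X(\varphi))$, so restriction from $X(\varphi)$ is
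surjective as well. The long exact sequences of the two pairs therefore
give a diagram with exact rows
\[
\begin{tikzcd}[column sep=1.4em,row sep=1.6em]
 0\arrow[r]&\rK^*(\HP^m/T')\arrow[r]\arrow[d]
   &K^*(\HP^m)\arrow[r]\arrow[d,"f_\varphi^*"]
   &K^*(T')\arrow[r]\arrow[d,equal]&0\\
 0\arrow[r]&\rK^*(X(\varphi)/T')\arrow[r]
   &K^*(X(\varphi))\arrow[r]&K^*(T')\arrow[r]&0 .
\end{tikzcd}
\]
It suffices to prove that the left vertical map is injective.

\emph{2. Compute the relative map.}
By the naturality of \eqref{eq:quotient}, that map is induced by the
suspension of
\[
 \varphi\wedge\id\colon Z\wedge\Th(\xi)\longrightarrow S^c\wedge\Th(\xi).
\]
The finite complex $\Th(\xi)$ has $k$ cells besides its base point, and
their dimensions all have the same parity. Its reduced $K$-theory is
therefore free of rank $k$. Induction on these cells shows that the
external product
\[
 \rK^*(Y)\otimes_{K^*(*)}\rK^*(\Th(\xi))\longrightarrow
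 \rK^*(Y\wedge\Th(\xi))
\]
is an isomorphism for every based CW complex $Y$. Under this natural
isomorphism, $(\varphi\wedge\id)^*$ is a direct sum of $k$ shifted copies
of $\varphi^*$. It is injective by hypothesis.
\end{proof}

The $k$ summands correspond to the classes $u^{n+1},\dots,u^{n+k}$.
A single phantom map preserves all of them because it is applied over
the whole of $B$.

\subsection{The phantom maps}

We need one result from the literature. Anderson and Hodgkin prove that
the rationalization map $K(\Z,3)\to K(\Q,3)$ induces an isomorphism in
representable complex $K$-theory \cite{AH}. Equivalently, the reduced
mod-$p$ $K$-theory of $K(\Z,3)$ vanishes for every prime $p$.

\begin{proposition}\label{prop:phantoms}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $c\in\{3,4\}$ there are a countable $c$-dimensional CW complex
$M$ and a phantom map $\psi\colon M\to S^c$ such that $\psi^*$ is
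injective in reduced $K$-theory.
\item There is a phantom map $\varphi\colon K(\Z,3)\to S^4$ such that
$\varphi^*$ is injective in reduced $K$-theory.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. The rational sphere.}
Let $M$ be the reduced mapping telescope of
\[
 S^{c-1}\xrightarrow{\ 2\ }S^{c-1}\xrightarrow{\ 3\ }S^{c-1}
 \xrightarrow{\ 4\ }\cdots .
\]
Its only reduced integral homology group is $H_{c-1}(M;\Z)=\Q$. Its only
reduced integral cohomology group is therefore
\[
 H^c(M;\Z)=\Ext(\Q,\Z),
\]
which is a nonzero rational vector space. Since $M$ has dimension $c$,
Hopf's classification theorem provides a based map $\psi\colon M\to S^c$
that pulls the fundamental class back to a nonzero element of this
group. That element has infinite order.

The Atiyah--Hirzebruch spectral sequences of $M$ and $S^c$ are
concentrated in the column of degree $c$. They identify $\psi^*$ on
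$\rK^c$ with $\psi^*$ on $H^c(-;\Z)$, so $\psi^*$ is injective in
$K$-theory. A finite subcomplex of $M$ lies in a finite part of the
telescope. This part is homotopy equivalent to $S^{c-1}$, and every map
$S^{c-1}\to S^c$ is nullhomotopic. Thus $\psi$ is phantom.

\emph{2. A domain of finite type.}
For $c=4$, the space $M$ is the rationalization of $S^3$, hence a
$K(\Q,3)$. Let $\rho\colon K(\Z,3)\to M$ be the rationalization map and
put $\varphi=\psi\rho$. A finite subcomplex of $K(\Z,3)$ maps into a
finite part of the telescope, so $\varphi$ is phantom. By the theorem of
Anderson and Hodgkin, $\rho^*$ is an isomorphism. Hence
$\varphi^*=\rho^*\psi^*$ is injective.
\end{proof}

This supplies the last input to Section~\ref{sec:proofs} and completes
the proofs of Theorems~\ref{thm:category} and~\ref{thm:secat}.

\begin{thebibliography}{99}

\bibitem{AH}
D.~W. Anderson and L.~Hodgkin,
\emph{The $K$-theory of Eilenberg--MacLane complexes},
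Topology \textbf{7} (1968), 317--329.

\bibitem{CLOT}
O.~Cornea, G.~Lupton, J.~Oprea and D.~Tanr\'e,
\emph{Lusternik--Schnirelmann category},
Math. Surveys Monogr. \textbf{103}, Amer. Math. Soc., 2003.

\bibitem{Farber}
M.~Farber,
\emph{Topological complexity of motion planning},
Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C. Thomas,
\emph{Lusternik--Schnirelmann category of skeleta},
Topology Appl. \textbf{125} (2002), 357--361.

\bibitem{Gray}
B.~Gray,
\emph{Spaces of the same $n$-type, for all $n$},
Topology \textbf{5} (1966), 241--243.

\bibitem{Hardie}
K.~A. Hardie,
\emph{On the category of the double mapping cylinder},
T\^ohoku Math. J. \textbf{25} (1973), 355--358.

\bibitem{McGibbon}
C.~A. McGibbon,
\emph{Phantom maps},
in: Handbook of algebraic topology, North-Holland, 1995, 1209--1257.

\bibitem{Roitberg}
J.~Roitberg,
\emph{The Lusternik--Schnirelmann category of certain infinite CW-complexes},
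Topology \textbf{39} (2000), 95--101.

\bibitem{Schwarz}
A.~S. Schwarz,
\emph{The genus of a fiber space},
Amer. Math. Soc. Transl. Ser.~2 \textbf{55} (1966), 49--140.

\bibitem{Zabrodsky}
A.~Zabrodsky,
\emph{On phantom maps and a theorem of H.~Miller},
Israel J. Math. \textbf{58} (1987), 129--143.

\end{thebibliography}
\end{document}
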